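\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Real}{\operatorname{Re}}
\allowdisplaybreaks[3]

\begin{document}
\title[A secondary term for extreme values of zeta]{A secondary term for the extreme values of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the gains produced by a long and a short resonator can be added. As a result, the maximum of $|\zeta(1/2+it)|$ on $T^\beta\le t\le T$ is at least
\[
\exp\left(\Big(\sqrt{2(1-\beta)\log\log\log T}+(1+\sqrt2)\sqrt{\beta}+o(1)\Big)\sqrt{\frac{\log T}{\log\log T}}\right),
\]
unconditionally and uniformly for $1\le T^\beta\le T/2$. For every fixed $0<\beta<1$, this exceeds the limiting case of the bound of de la Bret\`eche and Tenenbaum by a factor $\exp\big(c\sqrt{\log T/\log\log T}\big)$ with $c>0$.
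\end{abstract}

\maketitle

\section{Introduction}

The short resonator of Soundararajan \cite{So} and the long resonator of Bondarenko and Seip \cite{BS1,BS2} both produce large values of $|\zeta(1/2+it)|$. In this paper we make the two act at the same point $t$, and obtain a lower bound in which their contributions are added. We write $\log_2 T:=\log\log T$ and $\log_3 T:=\log\log\log T$, and we set
\[ Z_\beta(T):=\max_{T^\beta\le t\le T}\left|\zeta\Big(\frac12+it\Big)\right|. \]

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a $T_0(\varepsilon)$ such that
\begin{equation}\label{eq:main}
Z_\beta(T)\ge \exp\left(\Big(\sqrt{2(1-\beta)\log_3 T}+(1+\sqrt2)\sqrt{\beta}-\varepsilon\Big)\sqrt{\frac{\log T}{\log_2 T}}\right)
\end{equation}
for all $T\ge T_0(\varepsilon)$ and all $\beta$ with $1\le T^\beta\le T/2$.
\end{theorem}

Values of size $\exp\big(c\sqrt{\log T/\log_2T}\big)$ were found by Montgomery \cite{M} on the Riemann hypothesis, and unconditionally by Balasubramanian and Ramachandra \cite{BR}. Soundararajan \cite{So} obtained $c=1+o(1)$ on dyadic intervals. On longer intervals, Bondarenko and Seip \cite{BS1} raised the order of magnitude to
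\begin{equation}\label{eq:old}
Z_\beta(T)\ge \mathcal L(T)^c,\qquad \mathcal L(T):=\exp\left(\sqrt{\frac{\log T\log_3T}{\log_2T}}\right),
\end{equation}
for fixed $\beta<1$. They showed in \cite[Theorem 1]{BS2} that every $c<\sqrt{1-\beta}$ is admissible. De la Bret\`eche and Tenenbaum \cite[Th\'eor\`eme 1.4]{BT} extended this to $c<\sqrt{2(1-\beta)}$, which has remained the best result (see for instance \cite{YZ}).

For fixed $0<\beta<1$ and large $T$, Theorem~\ref{main} gives
\[
Z_\beta(T)\ge \mathcal L(T)^{\sqrt{2(1-\beta)}}\exp\left(c'\sqrt{\frac{\log T}{\log_2T}}\right)\qquad\text{whenever } c'<(1+\sqrt2)\sqrt\beta .
\]
Thus the endpoint excluded in \cite{BT} is reached and passed. If $\beta>3-2\sqrt2=0.171\ldots$, then the additional factor is by itself larger than Soundararajan's bound. Since the theorem is uniform, we may also let $\beta$ tend to $1$, and then the gain is in the leading term. When $1-\beta=u/\log_3T$ with $u$ fixed, the coefficient of $\sqrt{\log T/\log_2T}$ in \eqref{eq:main} is $\sqrt{2u}+1+\sqrt2-o(1)$. Here \cite{So} gives $1$, and a uniform version of \eqref{eq:old} would give $\sqrt{2u}$. The interval $[T/2,T]$ is covered as a limiting case, with coefficient $1+\sqrt2$.

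The source of the new term is the following. In \cite{BS2,BT}, the unwanted range $|t|\le T^\beta$ is removed by bounding the resonator pointwise, and this limits the resonator to about $T^{1-\beta}$ terms. However, a Dirichlet polynomial whose frequencies are $T^{-\beta}$-separated has essentially the same mean square on $|t|\le T^\beta$ as on the whole line. Such a polynomial can therefore be attached to the long resonator at no cost. We build it from primes beyond a fixed power $(\log T)^{1+\delta}$, which the long resonator can do without. Moreover, the frequencies need only be separated on average. Lemma~\ref{lem:spacing} below shows that this holds for a polynomial whose length is an arbitrarily large power of $T$, provided its prime factors are suitably distributed in size. This leads to the constant $1+\sqrt2$.

Several ingredients are taken from earlier work. The coefficients of the two factors are modelled on those of \cite{So} and \cite{BS1}. The grouping of nearby frequencies goes back to Aistleitner \cite{A}, and we use it as in \cite{BS1}. The use of a convolution formula comes from \cite{BS2}. Allowing each prime in both the numerator and the denominator, which gains a factor $\sqrt2$, is the idea of \cite{BT}. Dong, Yang, Zhao, and Zhou \cite{DYZZ} have recently used such two-sided resonators, both long and short, to the right of the critical line. Section~\ref{sec:conv} contains the convolution formula, Section~\ref{sec:res} the resonator and its estimates, and Section~\ref{sec:proof} the proof of Theorem~\ref{main}.

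Theorem~\ref{main} falls well short of what is expected. Farmer, Gonek, and Hughes \cite{FGH} conjecture that $\log Z_0(T)\sim\sqrt{\frac12\log T\log_2T}$. We have not increased the coefficient of the leading term for any fixed $\beta<1$, and for $\beta=0$ we only make the error term in \cite{BT} more precise. Nor have we been able to remove the factor $1-\beta$. To do so by our method, one would need to know that the frequencies of the long factor are themselves well separated. Our only Diophantine input is that distinct integers differ by at least $1$, and this is far too weak for that purpose.

\section{A convolution formula for $\zeta(s)$}\label{sec:conv}

Throughout the paper, $T$ is large and
\[ L:=\log T,\quad L_2:=\log_2T,\quad L_3:=\log_3T,\quad \eta:=1/L_3,\quad X:=\exp\big(L^{2/3}\big). \]
We will apply the resonance method to
\[ F(t):=\sum_{n=1}^\infty a_n n^{-1/2-it},\qquad a_n:=e^{-n/X}-e^{-n}. \]
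We have
\begin{equation}\label{eq:an}
a_n\ge0 \ \text{ for all } n,\qquad a_n\ge \frac15 \ \text{ for } n\le X,\qquad |F(t)|\le\sum_{n=1}^\infty a_n\le X.
\end{equation}
The next lemma is a variant of \cite[Lemma 1]{BS2}.

\begin{lemma}\label{lem:conv}
Set $K(u):=\Gamma(iu)(X^{iu}-1)/(2\pi)$. Then, for every real $t$,
\begin{equation}\label{eq:conv}
F(t)=\int_{-\infty}^\infty\zeta\big(1/2+i(t+u)\big)K(u)\,du+\Gamma(1/2-it)\big(X^{1/2-it}-1\big).
\end{equation}
Consequently,
\begin{equation}\label{eq:FZ}
F(t)\ll L\,Z_\beta(T)+1\qquad\text{when } T^\beta+L^2\le|t|\le T-L^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Mellin inversion,
\[ F(t)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\zeta(1/2+it+w)\Gamma(w)(X^w-1)\,dw. \]
We move the line of integration to $\Real w=0$. The singularity at $w=0$ is removable, and the pole at $w=1/2-it$ gives the last term in \eqref{eq:conv}.

Since $|X^{iu}-1|\le |u|L$, we have $K(u)\ll Le^{-|u|}$. For $t$ as in \eqref{eq:FZ}, the range $|u|\le L^2$ therefore contributes $O(LZ_\beta(T))$ to the integral. The remaining range contributes $O(1)$, because $\zeta(1/2+i\tau)\ll1+|\tau|$. The last term in \eqref{eq:conv} is $O(Xe^{-L^2})$.
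\end{proof}

\section{The resonator and the spacing of its frequencies}\label{sec:res}

We fix an integer $m\ge2$. From now on, $T$ is large in terms of $m$. Implied constants and terms $o(1)$ may depend on $m$, but not on $\beta$.

The resonator is built from blocks of primes $P_j$. Each prime $p$ has a cost $c(p)$, and each block has a budget $B_j$. If $1-\beta\ge\eta^2$, then we use the \emph{long block}
\[
P_0:=\Big\{p:\ L_3^2<\log\frac pL\le\frac{L_2}{L_3}\Big\},\qquad c(p):=\log\frac pL,\qquad B_0:=(1-2\eta)(1-\beta)L .
\]
Otherwise this block is omitted.

To describe the other blocks, we define a decreasing sequence $(\kappa_j)_{j\ge0}$ by
\[ \kappa_j:=1-\frac j{2m}\quad(0\le j<m),\qquad \kappa_{j+m}:=\frac{\kappa_j}2\quad (j\ge0). \]
It is chosen so that
\begin{equation}\label{eq:tail}
\sum_{i=j}^\infty\kappa_i=\kappa_{j-m}+\dots+\kappa_{j-1},\qquad j\ge m .
\end{equation}
We set
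\[ \kappa(p):=1-\frac{L_2}{\log p},\qquad Y:=T^{\beta/(m+4)},\qquad V:=Y^{m+3}=T^\beta/Y, \]
and note that $p^{\kappa(p)}=p/L$. If $\beta\ge1/m$, then we use the \emph{short blocks}
\[
P_j:=\{p:\ \kappa_{j+1}<\kappa(p)\le\kappa_j\},\qquad c(p):=\log p,\qquad B_j:=\frac12\log Y\qquad(1\le j<m^2).
\]
Otherwise they are omitted. The blocks are disjoint, since $\kappa(p)\le\eta$ on the long block and $\kappa(p)>2^{-m}$ on the short ones. Let $P$ be the union of the blocks in use. Every $p$ in $P$ satisfies
\begin{equation}\label{eq:range}
L\exp(L_3^2)<p\le L^{2m},
\end{equation}
and hence $\sum_{p\in P}1/p\ll1$.

Put $\Sigma_j:=\sum_{p\in P_j}1/(p\,c(p))$. Mertens's theorem and partial summation give
\begin{equation}\label{eq:sigma0}
\Sigma_0=\int_{L_3^2}^{L_2/L_3}\frac{dx}{x(x+L_2)}+O\Big(\frac1{L_2}\Big)=\frac{L_3+O(\log L_3)}{L_2}
\end{equation}
and
\begin{equation}\label{eq:sigmaj}
\Sigma_j=\frac{\kappa_j-\kappa_{j+1}+o(1)}{L_2},\qquad 1\le j<m^2 .
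\end{equation}
For each block in use, we define
\[ A_j:=\sqrt{\frac{(1-2\eta)B_j}{2\Sigma_j}},\qquad f(p):=\frac{A_j}{\sqrt p\,c(p)}\quad(p\in P_j). \]
Then $\sqrt L\le A_j\ll\sqrt{LL_2}$ and $1\le c(p)\ll L_2$. Together with \eqref{eq:range}, this shows that
\begin{equation}\label{eq:fsmall}
p^{-1/2}\le\eta f(p)\quad\text{and}\quad f(p)^2\le\eta,\qquad p\in P.
\end{equation}
On the short blocks we have $c(p)\ge L_2$, and therefore
\begin{equation}\label{eq:fshort}
f(p)\ll\sqrt{\frac{L}{pL_2}}=\frac{p^{-\kappa(p)/2}}{\sqrt{L_2}},\qquad p\in P\setminus P_0 .
\end{equation}

For a positive rational number $q$, let $v_p(q)$ be the exponent of $p$ in $q$. If $q$ is composed of primes from $P$ and $|v_p(q)|\le1$ for every $p$, then we set
\[ r(q):=\prod_{p\in P}f(p)^{|v_p(q)|}. \]
For all other $q$ we set $r(q):=0$. Let $\M$ be the set of $q$ in the support of $r$ such that
\[ \sum_{p\in P_j}|v_p(q)|\,c(p)\le B_j\quad\text{for every block in use}. \]
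Let $\M_0$ consist of the elements of $\M$ composed only of primes from the long block, and let $\M_1$ consist of those composed only of primes from the short blocks. Either set is $\{1\}$ if the corresponding blocks are omitted. Every $q$ in $\M$ factors uniquely as $q_0q_1$ with $q_0\in\M_0$ and $q_1\in\M_1$, and $r(q)=r(q_0)r(q_1)$. Finally, we write
\[ D:=\sum_q r(q)^2=\prod_{p\in P}\big(1+2f(p)^2\big)=D_0D_1, \]
where $D_0$ and $D_1$ are the parts of the product coming from the long block and the short blocks.

\begin{lemma}\label{lem:card}
If $1-\beta\ge\eta^2$, then $|\M_0|\le T^{1-\beta}X^{-2}$.
\end{lemma}

\begin{proof}
For $p$ in $P_0$ we have $e^{-(1+\eta)c(p)}\le(L/p)e^{-L_3}=L/(pL_2)$. Rankin's trick therefore gives
\[
|\M_0|\le e^{(1+\eta)B_0}\prod_{p\in P_0}\big(1+2e^{-(1+\eta)c(p)}\big)\le\exp\big((1-\eta)(1-\beta)L+O(L/L_2)\big).
\]
The lemma follows, since $\eta(1-\beta)L\ge L/L_3^3$, while $L/L_2$ and $\log X$ are $o(L/L_3^3)$.
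\end{proof}

The size of the values detected by the resonator is measured by
\[ E:=\frac1D\sum_{n\le X}\frac1{\sqrt n}\sum_{\substack{q\in\M\\ nq\in\M}}r(q)r(nq). \]
We will express our estimate for $E$ in terms of the constant
\[
c_m:=\frac1{\sqrt{m+4}}\sum_{j=1}^{m^2-1}\sqrt{\kappa_j-\kappa_{j+1}}
=\frac{(1+\sqrt2)(1-2^{-m/2})\sqrt m-(2m)^{-1/2}}{\sqrt{m+4}} .
\]
The evaluation uses that $\kappa_j-\kappa_{j+1}=2^{-i}/(2m)$ for $im\le j<(i+1)m$. We see that $c_m<1+\sqrt2$ and that $c_m\to1+\sqrt2$ as $m\to\infty$.

\begin{lemma}\label{lem:gain}
We have
\[ \log E\ge\Big(\sqrt{2(1-\beta)L_3}+c_m\sqrt\beta-\frac3{\sqrt m}-o(1)\Big)\sqrt{\frac L{L_2}} . \]
\end{lemma}

\begin{proof}
Set
\[ G:=\sum_{p\in P}\frac{2f(p)}{\sqrt p}=\sum_j2A_j\Sigma_j=\sum_j\sqrt{2(1-2\eta)B_j\Sigma_j}, \]
where $j$ runs over the blocks in use. By \eqref{eq:sigma0} and \eqref{eq:sigmaj}, the long block and the short blocks contribute respectively
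\[ \big(\sqrt{2(1-\beta)L_3}+o(1)\big)\sqrt{L/L_2}\qquad\text{and}\qquad\big(c_m\sqrt\beta+o(1)\big)\sqrt{L/L_2} \]
when they are present. If the long block is omitted, then $\sqrt{2(1-\beta)L_3}\le\sqrt{2\eta}=o(1)$. If the short blocks are omitted, then $c_m\sqrt\beta\le3/\sqrt m$. It therefore suffices to prove that
\begin{equation}\label{eq:EG}
\log E\ge G-o\big(\sqrt{L/L_2}\big).
\end{equation}

We choose a random pair $(q,q')$ of rationals composed of primes from $P$. Independently for each $p$ in $P$, the pair $(v_p(q),v_p(q'))$ takes the values
\[ (0,0),\quad(1,1),\quad(-1,-1),\quad(0,1),\quad(-1,0) \]
with probabilities proportional to
\[ 1,\quad f(p)^2,\quad f(p)^2,\quad f(p)/\sqrt p,\quad f(p)/\sqrt p . \]
Then $n:=q'/q$ is a positive integer, and each possible pair has probability $r(q)r(q')/(\Pi\sqrt n)$, where
\[ \Pi:=\prod_{p\in P}\Big(1+2f(p)^2+\frac{2f(p)}{\sqrt p}\Big). \]
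By \eqref{eq:fsmall} and the bound $G\ll\sqrt{LL_3/L_2}$, we have
\begin{equation}\label{eq:Pi}
\log(\Pi/D)=(1+O(\eta))G=G+o\big(\sqrt{L/L_2}\big).
\end{equation}

Let $C_j$ be the sum of $c(p)$ over those $p$ in $P_j$ at which the value $(0,0)$ is not chosen. By \eqref{eq:fsmall}, the expectation of $C_j$ is at most
\[ (1+\eta)\sum_{p\in P_j}2f(p)^2c(p)=(1+\eta)(1-2\eta)B_j\le(1-\eta)B_j . \]
By Markov's inequality, $C_j\le B_j$ with probability at least $\eta$. These events are independent, so they all occur with probability at least $\eta^{m^2}$. In that case both $q$ and $q'$ belong to $\M$.

By \eqref{eq:range}, the expectation of $\log n$ is at most $2mL_2G\ll L_2\sqrt L$. Hence $n>X$ with probability $O(L_2L^{-1/6})=o(\eta^{m^2})$. We conclude that $DE\ge\frac12\eta^{m^2}\Pi$, and \eqref{eq:EG} follows from \eqref{eq:Pi}.
\end{proof}

We come now to the spacing of the frequencies $\log q$ for $q$ in $\M_1$. Define the height of a positive rational $s=a/b$, written in lowest terms, by $h(s):=ab$. Then
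\begin{equation}\label{eq:liou}
\Big|\log\frac s{s'}\Big|\ge\frac1{2V}\qquad\text{if } s\ne s' \text{ and } h(s),h(s')\le V .
\end{equation}
Indeed, if $s'=a'/b'$, then $ab'$ and $a'b$ are distinct positive integers, the smaller of which is at most $V$. So the left-hand side is at least $\log(1+1/V)$.

The elements of $\M_1$ may have height far larger than $V$, and \eqref{eq:liou} does not apply to them directly. We use instead a device familiar from the study of smooth numbers, and split off a factor of prescribed size made of the largest primes. The other primes determine this factor, and \eqref{eq:tail} ensures that its small weight compensates for the sum over all of them.

\begin{lemma}\label{lem:spacing}
Suppose that $\beta\ge1/m$. There is a $\delta>0$, depending only on $m$, such that for every integer $n$ with $1\le n\le V$,
\[ \sum_{\substack{q,q'\in\M_1\\ 0<|\log(nq/q')|\le1/(5V)}}r(q)r(q')\le T^{-\delta}D_1 . \]
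\end{lemma}

\begin{proof}
For a rational $s$ composed of primes from the short blocks, we set
\[ w(s):=\prod_p\big(2f(p)\big)^{|v_p(s)|},\qquad h_i(s):=\prod_{p\in P_i}p^{|v_p(s)|}. \]
Consider the sum of $r(q)r(q')$ over the pairs in $\M_1$ with a given quotient $q'/q=s$. If we drop the budget conditions, this sum becomes a product over primes. The factor at $p$ is $1+2f(p)^2$, $2f(p)$, $f(p)^2$, or $0$, according as $|v_p(s)|$ is $0$, $1$, $2$, or larger. Hence the sum is at most $D_1w(s)$. The budget conditions also show that the sum is empty unless $h_i(s)\le Y$ for $1\le i<m^2$.

Let $\mathcal S$ be the set of $s$ satisfying these inequalities and $0<|\log(s/n)|\le1/(5V)$. We need to show that
\begin{equation}\label{eq:wsum}
\sum_{s\in\mathcal S}w(s)\le T^{-\delta}.
\end{equation}

Let $s$ be in $\mathcal S$. Since $h(n)\le V$, it follows from \eqref{eq:liou} that $h(s)>V$. Write
\[ s=p_1^{e_1}\cdots p_k^{e_k},\qquad e_i=\pm1,\quad p_1\ge\dots\ge p_k,\quad p_1\cdots p_k=h(s). \]
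Let $l$ be the least index with $p_1\cdots p_l\ge Y^{m+2}$, and put
\[ s^+:=p_1^{e_1}\cdots p_l^{e_l},\qquad s^-:=s/s^+ . \]
Then $w(s)=w(s^+)w(s^-)$. Since $p_l\le L^{2m}\le Y$, we have
\[ Y^{m+2}\le h(s^+)\le V . \]
The map $s\mapsto s^-$ is injective on $\mathcal S$. For if two elements have the same $s^-$, then the logarithms of their factors $s^+$ differ by at most $2/(5V)$, and these factors coincide by \eqref{eq:liou}.

We say that $s$ is of type $j$ if $p_l$ is in $P_j$. In that case $s^+$ involves only the blocks $P_i$ with $1\le i\le j$, and $s^-$ only those with $i\ge j$. We estimate the two factors separately.

Put $x_i:=\log h_i(s^+)/\log Y$. Then $0\le x_i\le1$ and $x_1+\dots+x_j\ge m+2$; in particular, $j\ge m+2$. By \eqref{eq:fshort}, we have $2f(p)\le p^{-\kappa_{i+1}/2}$ for $p$ in $P_i$. As $\kappa_i$ decreases, the sum $\sum_{i\le j}x_i\kappa_{i+1}$ is smallest when the last $m+2$ of the $x_i$ equal $1$ and the others vanish. Therefore
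\begin{equation}\label{eq:plus}
w(s^+)\le Y^{-(\kappa_{j-m}+\dots+\kappa_{j+1})/2}.
\end{equation}

Next, for $p$ in $P_i$, the estimate \eqref{eq:fshort} gives
\[ \theta_p:=2f(p)p^{-\kappa_i/2}\le 2f(p)p^{-\kappa(p)/2}\ll\frac L{p\sqrt{L_2}}=o(1). \]
By Rankin's trick, the sum of $w(z)$ over all rationals $z$ composed of primes from $P_i$ with $h(z)\le Y$ is at most
\[ Y^{\kappa_i/2}\prod_{p\in P_i}\frac{1+\theta_p}{1-\theta_p}\le Y^{\kappa_i/2}\exp\Big(O\big(L/\sqrt{L_2}\big)\Big). \]
We multiply these bounds for $j\le i<m^2$. Using the injectivity of $s\mapsto s^-$ and then \eqref{eq:tail}, we find that
\begin{equation}\label{eq:minus}
\sum_{s\in\mathcal S\text{ of type }j}w(s^-)\le Y^{(\kappa_{j-m}+\dots+\kappa_{j-1})/2}\,T^{o(1)} .
\end{equation}

By \eqref{eq:plus} and \eqref{eq:minus}, the elements of type $j$ contribute at most
\[ Y^{-(\kappa_j+\kappa_{j+1})/2}\,T^{o(1)}\le Y^{-2^{-m}}T^{o(1)} \]
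to the sum in \eqref{eq:wsum}. There are fewer than $m^2$ types, and $Y\ge T^{1/(m(m+4))}$. This proves \eqref{eq:wsum} with $\delta=2^{-m-1}/(m(m+4))$.
\end{proof}

The next lemma is the precise sense in which the short blocks come at no cost: the size of $\M_1$ does not appear in the bound.

\begin{lemma}\label{lem:pairs}
If $U\ge T^\beta$, then
\[ \sum_{\substack{q,q'\in\M\\ |\log(q/q')|\le2/U}}r(q)r(q')\le12\,|\M_0|\,D . \]
\end{lemma}

\begin{proof}
For an integer $k$, let $b_k$ be the sum of $r(q)$ over those $q$ in $\M_1$ with $k\le U\log q<k+1$. We claim that $\sum_kb_k^2\le2D_1$. This is clear if the short blocks are omitted. Otherwise $1/U\le1/(5V)$, and we expand the squares. The diagonal terms contribute at most $D_1$, and so do the others, by Lemma~\ref{lem:spacing} with $n=1$.

It follows from the Cauchy--Schwarz inequality that, for every real $\xi$,
\[
\sum_{\substack{q_1,q_1'\in\M_1\\ |\log(q_1/q_1')-\xi|\le2/U}}r(q_1)r(q_1')\le\sum_{|k-k'-U\xi|<3}b_kb_{k'}\le6\sum_kb_k^2\le12D_1 .
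\]
We write $q=q_0q_1$ and $q'=q_0'q_1'$, and apply this with $\xi=\log(q_0'/q_0)$. The sum in the lemma is then at most
\[ 12D_1\Big(\sum_{q_0\in\M_0}r(q_0)\Big)^2\le12D_1|\M_0|D_0 . \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We will show that
\begin{equation}\label{eq:goal}
E\ll L\,Z_\beta(T)+1 .
\end{equation}
This implies the theorem. Indeed, we may assume that $\varepsilon<1$, and choose $m$ so that
\[ 1+\sqrt2-c_m+3/\sqrt m\le\varepsilon/2 . \]
Lemma~\ref{lem:gain} then gives
\[ \log E\ge\Big(\sqrt{2(1-\beta)L_3}+(1+\sqrt2)\sqrt\beta-\frac\varepsilon2-o(1)\Big)\sqrt{\frac L{L_2}} . \]
The right-hand side tends to infinity uniformly in $\beta$, and $\log L=o(\sqrt{L/L_2})$. Hence \eqref{eq:main} follows from \eqref{eq:goal}.

We distinguish two cases, according to whether the long block is present.

\begin{proof}[Proof of \eqref{eq:goal} when $1-\beta\ge\eta^2$]
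Set $Q:=T/2$ and $U:=T^\beta+L^2$, and note that $U\le Q$. For each integer $k$, let
\[
\mathcal N_k:=\{q\in\M:\ k\le Q\log q<k+1\},\qquad \rho_k:=\Big(\sum_{q\in\mathcal N_k}r(q)^2\Big)^{1/2}.
\]
Our resonator is
\[ R(t):=\sum_k\rho_ke^{-ikt/Q}. \]
By Parseval's identity on $[-\pi Q,\pi Q]$,
\begin{equation}\label{eq:parseval}
\int_{-Q}^Q|R(t)|^2dt\le2\pi QD .
\end{equation}
We use the weight $\Phi(t):=\max(1-|t|,0)$. Its Fourier transform
\[ \widehat\Phi(\xi):=\int_{-\infty}^\infty\Phi(t)e^{-it\xi}dt=\Big(\frac{\sin(\xi/2)}{\xi/2}\Big)^2 \]
is nonnegative, and it is at least $1/2$ on $[-1,1]$. Termwise integration gives
\[
I:=\int_{-Q}^QF(t)|R(t)|^2\Phi\Big(\frac tQ\Big)dt=Q\sum_{n=1}^\infty\frac{a_n}{\sqrt n}\sum_{k,k'}\rho_k\rho_{k'}\widehat\Phi(Q\log n+k-k'),
\]
and all terms on the right are nonnegative. If $q\in\mathcal N_k$ and $nq\in\mathcal N_{k'}$, then $|Q\log n+k-k'|<1$. Moreover, by the Cauchy--Schwarz inequality,
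\[ \sum_{q\in\mathcal N_k,\ nq\in\mathcal N_{k'}}r(q)r(nq)\le\rho_k\rho_{k'} . \]
In view of \eqref{eq:an}, we obtain
\begin{equation}\label{eq:Ilow}
I\ge QDE/10 .
\end{equation}

We turn to the range $|t|\le U$. The Fourier transform of $\widehat\Phi$ is $2\pi\Phi$, so that
\[
\int_{-U}^U|R(t)|^2dt\le2\int_{-\infty}^\infty|R(t)|^2\,\widehat\Phi\Big(\frac tU\Big)dt\le4\pi U\sum_{|k-k'|\le Q/U}\rho_k\rho_{k'} .
\]
We have $\rho_k\le\sum_{q\in\mathcal N_k}r(q)$. If $q\in\mathcal N_k$, $q'\in\mathcal N_{k'}$, and $|k-k'|\le Q/U$, then $|\log(q/q')|\le1/U+1/Q\le2/U$. Lemma~\ref{lem:pairs} and Lemma~\ref{lem:card} therefore give
\[ \int_{-U}^U|R(t)|^2dt\ll U|\M_0|D\ll L^2TX^{-2}D . \]
Since $|F(t)|\le X$, the range $|t|\le U$ contributes $O(QD)$ to $I$.

On the range $U\le|t|\le Q$ we use \eqref{eq:FZ} and \eqref{eq:parseval}. Altogether,
\[ I\ll QD\big(LZ_\beta(T)+1\big), \]
and comparison with \eqref{eq:Ilow} yields \eqref{eq:goal}.
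\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} when $1-\beta<\eta^2$]
Now $\M=\M_1$ and $D=D_1$. Lemma~\ref{lem:spacing} makes the off-diagonal terms negligible, so the weight need not be centered at the origin. We set
\[
R(t):=\sum_{q\in\M}r(q)q^{-it},\qquad \Delta:=\frac TL,\qquad \phi(t):=\frac1{\sqrt{2\pi}\Delta}\exp\Big(-\frac{(t-3T/4)^2}{2\Delta^2}\Big).
\]
Then $\widehat\phi(0)=1$ and $|\widehat\phi(\xi)|=e^{-\Delta^2\xi^2/2}$. The numerator and denominator of an element of $\M$ are at most $Y^{m^2/2}$. Hence $|\M|\le T^m$, and
\begin{equation}\label{eq:trivial}
|R(t)|^2\le R(0)^2\le T^mD .
\end{equation}

Consider
\[
I:=\int_{-\infty}^\infty F(t)|R(t)|^2\phi(t)\,dt=\sum_{n=1}^\infty\frac{a_n}{\sqrt n}\sum_{q,q'\in\M}r(q)r(q')\,\widehat\phi\Big(\log\frac{nq}{q'}\Big).
\]
The terms with $nq=q'$ contribute at least $DE/5$. The other terms are of three kinds.
\begin{itemize}
\item Those with $n>V$ contribute $O(Xe^{-V/X}T^mD)$, by \eqref{eq:trivial}.
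\item Those with $n\le V$ and $|\log(nq/q')|>1/(5V)$ contribute $O(Xe^{-L^2/2}T^mD)$, because $\Delta/(5V)\ge Y/(5L)\ge L$.
\item The rest contribute $O(XT^{-\delta}D)$, by Lemma~\ref{lem:spacing} and \eqref{eq:an}.
\end{itemize}
All three bounds are $O(D)$, and so
\begin{equation}\label{eq:Ilow2}
|I|\ge DE/5-O(D).
\end{equation}
The same computation with $F$ replaced by $1$ shows that $\int_{-\infty}^\infty|R(t)|^2\phi(t)\,dt\ll D$.

By \eqref{eq:an} and \eqref{eq:trivial}, the range $|t-3T/4|>T/5$ contributes $O(XT^me^{-L^2/50}D)=O(D)$ to $I$. Since $T^\beta\le T/2$, the bound \eqref{eq:FZ} applies on the remaining range. Thus
\[ I\ll D\big(LZ_\beta(T)+1\big), \]
and comparison with \eqref{eq:Ilow2} yields \eqref{eq:goal}. This completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
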